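\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\uep}{u_{\ep}}
\newcommand{\au}[1]{|A^{1/2}#1|}
\newcommand{\auq}[1]{|A^{1/2}#1|^{2}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Mildly degenerate Kirchhoff equations with weak dissipation:
a short proof of global existence and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global existence and decay theorems of
Ghisi and Gobbino for the mildly degenerate Kirchhoff equation
$\ep u''+(1+t)^{-p}u'+\au{u}^{2\gamma}Au=0$ with $\ep$ small. The main
estimate follows by integrating one scalar differential inequality.

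The same argument applies to coercive and noncoercive operators, for
every $p\in[0,1]$ and every $\gamma>0$. It thus includes the
noncoercive case with $\gamma<1$, where only a smaller range of $p$
seems to have been known.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35B25, 35B40,
35L70, 35L80.

\medskip
\noindent{\bf Key words:} degenerate Kirchhoff equation, weak
dissipation, decay rates, Dirichlet quotient.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a real Hilbert space with norm $|\cdot|$
and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a densely
defined, self-adjoint, nonnegative operator on $H$. Given $\ep>0$,
$\gamma>0$ and $p\in[0,1]$, we study the problem
\begin{equation}\label{eq}
\ep\uep''(t)+\frac{1}{(1+t)^{p}}\uep'(t)+\au{\uep(t)}^{2\gamma}A\uep(t)=0,
\end{equation}
\begin{equation}\label{data}
\uep(0)=u_{0},\qquad \uep'(0)=u_{1}.
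\end{equation}
The data are always \emph{mildly degenerate}, in the sense that
\begin{equation}\label{mdg}
(u_{0},u_{1})\in D(A)\times D(A^{1/2}),\qquad A^{1/2}u_{0}\neq0.
\end{equation}
By a \emph{solution} on an interval $J$ we mean one in the class
\begin{equation}\label{reg}
C^{2}(J;H)\cap C^{1}(J;D(A^{1/2}))\cap C^{0}(J;D(A)).
\end{equation}
The dissipation is \emph{constant} if $p=0$ and \emph{weak} if $p>0$.
We call $A$ \emph{coercive} if there is $\nu>0$ such that
\begin{equation}\label{coercive}
\langle Ax,x\rangle\geq\nu|x|^{2}\qquad\forall x\in D(A).
\end{equation}

The question is whether, for small $\ep$, the solution is global and
decays like that of the parabolic equation obtained for $\ep=0$. We
recall the results closest to ours, and refer to \cite{survey} for a
fuller account.

\step{Constant dissipation.}
Global existence for small $\ep$ goes back to \textsc{E.~H.~de Brito}
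\cite{debrito} and \textsc{Y.~Yamada} \cite{yamada} for nondegenerate
equations. For (\ref{eq}) it is due to \textsc{K.~Nishihara} and
\textsc{Y.~Yamada} \cite{ny} when $\gamma\geq1$, and to
\textsc{M.~Ghisi} \cite{g2000,g2006} when $\gamma<1$. Optimal decay
rates, uniform in $\ep$, were found by \textsc{M.~Ghisi} and
\textsc{M.~Gobbino} \cite{gg-decay}.

\step{Weak dissipation.}
Here existence and decay have to be proved together. \textsc{K.~Ono}
\cite{ono} treated $\gamma=1$ and $p\leq1/3$. The main results of Ghisi
and Gobbino in \cite{gg} give global existence and decay for coercive
operators when $\gamma>0$ and $p\leq1$, and for general operators when
\begin{equation}\label{oldrange}
\gamma\geq1,\qquad p\leq\frac{\gamma^{2}+1}{\gamma^{2}+2\gamma-1}.
\end{equation}
An argument for general operators with $\gamma>0$ and
$p\leq\gamma/(\gamma+2)$ is also sketched there. The proofs use eight
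energies, two comparison lemmas, and separate continuation arguments
for the two theorems.

Later Ghisi \cite{g-weak} reached every $p\leq1$ for general operators
and $\gamma\geq1$. Her key discovery is the estimate
\begin{equation}\label{key}
\au{\uep(t)}^{2\gamma-2}|A\uep(t)|^{2}\leq C(1+t)^{-(p+1)}.
\end{equation}
Its proof uses four energies, two of which contain $\uep''$, and a
further comparison lemma.

\step{The present approach.}
We prove (\ref{key}) directly, for all $\gamma>0$ and $p\in[0,1]$, and
deduce both theorems of \cite{gg} from it. We need two energies and no
comparison lemma. No estimate on $\uep''$ is involved, and there is no
distinction of cases until the decay rates are read off.

The idea is visible for $\ep=0$. Set $b=(1+t)^{-p}$, let $E$ be the
left-hand side of (\ref{key}), and let $y$ be the logarithmic
derivative of $\au{u}$. The Dirichlet quotient $|Au|^{2}/\auq{u}$ is
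nonincreasing, which means that $E'\leq2\gamma yE$, and the equation
gives $y=-E/b$. Hence $(1/E)'\geq2\gamma/b$, and (\ref{key}) follows.
For $\ep>0$ we add a kinetic term to $E$, so that $E'\leq2\gamma yE$
survives. The relation $y=-E/b$ acquires the extra term $-\ep y'/b$,
and we absorb it by multiplying $1/E$ by $\exp(-2\gamma\ep y/b)$.

This corrected reciprocal, defined in (\ref{Z}), is the main new
ingredient. The two energies are not new. Our $E$ is
$\au{\uep}^{2\gamma}$ times the hyperbolic Dirichlet quotient $P_{\ep}$
introduced in \cite{g2006}, whose monotonicity is used in
\cite{gg-decay,gg}. Our second energy $U$ is, up to a power of $1+t$,
the energy $Q_{\ep}$ of \cite{g-weak}, where it is also estimated by
means of (\ref{key}). Correcting a Dirichlet quotient by a small mixed
term is a device used for semilinear equations in \cite{ggh}. All the
facts about these energies that we need are proved below.

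\section{Statements}

We begin with coercive operators. The following is
\cite[Theorem~2.1]{gg}.

\begin{thm}\label{thm:c}
Let $\gamma>0$ and $p\in[0,1]$, and suppose that (\ref{mdg}) and
(\ref{coercive}) hold. There are positive constants $\ep_{0}$, $C_{1}$,
$C_{2}$ such that, whenever $0<\ep<\ep_{0}$, problem (\ref{eq}),
(\ref{data}) has exactly one solution $\uep$ on $[0,+\infty)$, and for
all $t\geq0$
\begin{gather}
\frac{C_{1}}{(1+t)^{(p+1)/\gamma}}\leq\auq{\uep(t)}\leq
\frac{C_{2}}{(1+t)^{(p+1)/\gamma}},\label{c1}\\
\frac{C_{1}}{(1+t)^{(p+1)/\gamma}}\leq|A\uep(t)|^{2}\leq
\frac{C_{2}}{(1+t)^{(p+1)/\gamma}},\label{c2}\\
|\uep'(t)|^{2}\leq\frac{C_{2}}{(1+t)^{2+(p+1)/\gamma}}.\label{c3}
\end{gather}
\end{thm}

Without coerciveness we obtain the same range of parameters.

\begin{thm}\label{thm:nc}
Let $\gamma>0$ and $p\in[0,1]$, and suppose that (\ref{mdg}) holds.
There are positive constants $\ep_{0}$, $C_{1}$, $C_{2}$ such that,
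whenever $0<\ep<\ep_{0}$, problem (\ref{eq}), (\ref{data}) has exactly
one solution $\uep$ on $[0,+\infty)$, and for all $t\geq0$
\begin{gather}
\frac{C_{1}}{(1+t)^{(p+1)/\gamma}}\leq\auq{\uep(t)}\leq
\frac{C_{2}}{(1+t)^{(p+1)/(\gamma+1)}},\label{n1}\\
|A\uep(t)|^{2}\leq
\begin{cases}
C_{2}(1+t)^{-(p+1)/\gamma}&\text{if }\gamma\geq1,\\
C_{2}(1+t)^{-2(p+1)/(\gamma+1)}&\text{if }\gamma<1,
\end{cases}\label{n2}\\
|\uep'(t)|^{2}\leq\frac{C_{2}}{(1+t)^{2}}.\label{n3}
\end{gather}
\end{thm}

\begin{rmk}
Theorem~\ref{thm:nc} contains \cite[Theorem~2.2]{gg}. That result
assumes (\ref{oldrange}), and gives (\ref{n1}), (\ref{n2}), and
(\ref{n3}) with the exponent $2$ replaced by
\[
\frac{2\gamma^{2}+(1-p)\gamma+p+1}{\gamma^{2}+\gamma}
=2-\frac{(p+1)(\gamma-1)}{\gamma^{2}+\gamma}\leq2.
\]
For $\gamma\geq1$ the full statement follows from
\cite[Theorem~2.1]{g-weak}. We have not found the case $\gamma<1$,
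$p>\gamma/(\gamma+2)$ in the literature. The condition $p\leq1$ cannot
be relaxed, since for $p>1$ nonzero energy does not decay to zero
\cite[Theorem~2.3]{gg}.
\end{rmk}

\begin{rmk}
The constants are explicit and independent of $\ep$. They depend
continuously on $\gamma$, $|u_{0}|$, $\au{u_{0}}>0$, $|Au_{0}|$,
$|u_{1}|$, $\au{u_{1}}$ and, in Theorem~\ref{thm:c}, on $\nu$. The
threshold $\ep_{0}$, given by (\ref{ep0}), is the same in both theorems
and does not depend on $p$ or $\nu$.
\end{rmk}

\section{Proofs}

In \ref{sec:id} we derive four scalar identities, and in \ref{sec:est}
we turn them into a priori estimates. These give global existence in
\ref{sec:glob}, and the decay rates in \ref{sec:c} and \ref{sec:nc}.
From now on we write $u$ for $\uep$, and we set $b(t):=(1+t)^{-p}$.

\subsection{Scalar identities}\label{sec:id}

For a solution with $A^{1/2}u\neq0$ we define
\[
w:=\auq{u},\qquad y:=\frac{\langle Au,u'\rangle}{w},\qquad
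k:=\frac{\auq{u'}}{w}-y^{2},
\]
and the two energies
\[
E:=\ep k+w^{\gamma-1}|Au|^{2},\qquad U:=\frac{|u'|^{2}}{w^{\gamma+1}}.
\]
The Cauchy--Schwarz inequality, applied to
$\langle A^{1/2}u,A^{1/2}u'\rangle$ and to $\langle Au,u'\rangle$,
gives
\begin{equation}\label{cs}
k\geq0,\qquad y^{2}\leq EU.
\end{equation}
Moreover $E>0$, because $\langle Au,u\rangle=w>0$.

\begin{lemma}\label{lem:id}
The functions $w$, $y$, $E$, $U$ are of class $C^{1}$, and
\begin{align}
w'&=2yw,\label{dw}\\
\ep y'&=-by-E+2\ep k-\ep y^{2},\label{dy}\\
E'&=2\gamma yE-2\big(b+(\gamma+2)\ep y\big)k,\label{dE}\\
\ep U'&=-2\big(b+(\gamma+1)\ep y\big)U-2y.\label{dU}
\end{align}
\end{lemma}

\begin{proof}
Identity (\ref{dw}) is immediate. Together with
$\ep(|u'|^{2})'=-2b|u'|^{2}-2yw^{\gamma+1}$, it gives (\ref{dU}). From
$\langle Au,u'\rangle'=\auq{u'}+\langle Au,u''\rangle$ and (\ref{eq})
we get
\[
\ep y'=\ep(k+y^{2})-by-(E-\ep k)-2\ep y^{2},
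\]
which is (\ref{dy}). Finally, we have the usual energy identity
\[
\big(\ep\auq{u'}+w^{\gamma}|Au|^{2}\big)'
=-2b\auq{u'}+(w^{\gamma})'|Au|^{2}.
\]
(To justify it in the class (\ref{reg}), apply to (\ref{eq}) the
spectral projection of $A$ on $[0,n]$, keeping the coefficient
$w^{\gamma}$ fixed, integrate the corresponding identity, and let
$n\to\infty$.) The quantity being differentiated is $w(E+\ep y^{2})$.
Dividing by $w$ and using (\ref{dw}), we find
\[
(E+\ep y^{2})'=-2b(k+y^{2})+2\gamma y(E-\ep k)-2y(E+\ep y^{2}).
\]
Subtracting $2y$ times (\ref{dy}) we obtain (\ref{dE}).
\end{proof}

\subsection{A priori estimates}\label{sec:est}

We use the following constants, which depend only on $\gamma$ and on
the data:
\begin{gather*}
E_{0}:=\frac{\auq{u_{1}}}{w(0)}+w(0)^{\gamma-1}|Au_{0}|^{2},\qquad
K:=\max\Big\{4E_{0},\frac{6}{\gamma}\Big\},\qquad
L:=\max\{U(0),4K\},\\
P:=\frac{E_{0}}{w(0)^{\gamma}},\qquad
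\sigma:=\Big(w(0)^{-\gamma/2}+2\gamma\sqrt{PL}\Big)^{-2/\gamma}.
\end{gather*}
Note that $E(0)\leq E_{0}$ when $\ep\leq1$.

\begin{prop}\label{prop}
Let $0<\ep\leq1/2$, and let $u$ be a solution of (\ref{eq}),
(\ref{data}) on $[0,S]$. Suppose that on this interval $w>0$ and
\begin{equation}\label{small}
4(\gamma+2)\,\ep\left(\frac{E}{b^{2}}+U\right)\leq1.
\end{equation}
Then on $[0,S]$ we have
\begin{align}
E&\leq K(1+t)^{-(p+1)},\label{estE}\\
U&\leq L(1+t)^{p-1},\label{estU}\\
|Au|^{2}&\leq Pw,\label{estP}\\
w&\geq\sigma(1+t)^{-(p+1)/\gamma},\label{low}\\
w^{\gamma+1}&\leq K(|u_{0}|+|u_{1}|)^{2}(1+t)^{-(p+1)}.\label{up}
\end{align}
\end{prop}

\begin{proof}
By (\ref{cs}) we have $2|y|/b\leq E/b^{2}+U$. Hence (\ref{small})
implies
\begin{equation}\label{small2}
(\gamma+2)\ep|y|\leq\frac{b}{8},\qquad
4\gamma\ep E\leq b^{2},\qquad \ep U\leq1.
\end{equation}

\step{Proof of (\ref{estE}).}
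Consider the function
\begin{equation}\label{Z}
Z:=\frac{1+t}{E}\exp\left(-\frac{2\gamma\ep y}{b}\right).
\end{equation}
By (\ref{small2}) the argument of the exponential lies in $[-1/4,1/4]$,
so the exponential lies in $[1/2,2]$. We compute $Z'/Z$ from
(\ref{dy}), (\ref{dE}) and $(1/b)'=p/((1+t)b)$. The terms
$\pm2\gamma y$ cancel, and we are left with
\[
\frac{Z'}{Z}=\frac{2\gamma E}{b}+\frac{2\gamma\ep y^{2}}{b}
+\frac{1}{1+t}\left(1-\frac{2\gamma p\ep y}{b}\right)
+\frac{k}{E}\left(2b+2(\gamma+2)\ep y-\frac{4\gamma\ep E}{b}\right).
\]
Both brackets are positive by (\ref{small2}). Therefore
\[
Z'\geq\frac{2\gamma EZ}{b}\geq\gamma(1+t)^{p+1}.
\]
By the choice of $K$, both $Z(0)$ and $\gamma/(p+2)$ are at least
$2/K$. Integrating, we conclude that
\[
\frac{2}{K}(1+t)^{p+2}\leq Z\leq\frac{2(1+t)}{E},
\]
which gives (\ref{estE}).

\step{Proof of (\ref{estU}).}
By (\ref{cs}) we have $2|y|\leq bU/2+2E/b$, so that (\ref{dU}) and
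(\ref{small2}) yield $\ep U'\leq-bU+2E/b$. Set $V:=(1+t)^{1-p}U$. Since
$\ep(1-p)/(1+t)\leq b/2$, from (\ref{estE}) we get
\[
\ep V'\leq-\frac{b}{2}V+2(1+t)E\leq-\frac{b}{2}(V-4K).
\]
Thus $V$ decreases whenever it exceeds $4K$, and so
$V\leq\max\{V(0),4K\}=L$.

\step{Proof of (\ref{estP}) and (\ref{low}).}
By (\ref{dw}), (\ref{dE}) and (\ref{small2}), the function
$E/w^{\gamma}$ is nonincreasing. Hence
$|Au|^{2}/w\leq E/w^{\gamma}\leq P$, which is (\ref{estP}). Using also
(\ref{cs}) and (\ref{estU}), we find
\[
(w^{-\gamma/2})'=-\gamma yw^{-\gamma/2}
\leq\gamma\sqrt{EU/w^{\gamma}}\leq\gamma\sqrt{PL}\,(1+t)^{(p-1)/2}.
\]
Integration gives $w^{-\gamma/2}\leq\sigma^{-\gamma/2}(1+t)^{(p+1)/2}$,
which is (\ref{low}).

\step{Proof of (\ref{up}).}
By (\ref{eq}) and (\ref{small2}), the function $h:=|u|^{2}$ satisfies
\[
\ep h''+bh'=2w^{\gamma+1}(\ep U-1)\leq0.
\]
Since $b/\ep\geq2/(1+t)$, it follows that
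\[
h'(t)\leq h'(0)\exp\left(-\frac{1}{\ep}\int_{0}^{t}b(s)\,ds\right)
\leq\frac{2|u_{0}||u_{1}|}{(1+t)^{2}}.
\]
Hence $|u|\leq|u_{0}|+|u_{1}|$. Now (\ref{up}) follows from
(\ref{estE}), because
\[
w^{\gamma+1}=w^{\gamma-1}\langle Au,u\rangle^{2}\leq E|u|^{2}.\qedhere
\]
\end{proof}

\subsection{Global existence}\label{sec:glob}

We rely on the classical local theory (see \cite{ag,gg-diss}), as do
the earlier proofs. For completeness, the appendix proves it in the
following form.

\begin{lemma}\label{lem:loc}
Assume (\ref{mdg}), and let $\ep>0$. There are $T\in(0,+\infty]$ and a
solution $u$ of (\ref{eq}), (\ref{data}) on $[0,T)$ with
$A^{1/2}u\neq0$ everywhere. Any other solution agrees with $u$ where
both are defined. If $T<+\infty$, then
\[
N:=\au{u'}+|Au|+\au{u}+\au{u}^{-1}
\]
is unbounded on $[0,T)$.
\end{lemma}

Let $u$ be this solution, and suppose that
\begin{equation}\label{ep0}
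0<\ep<\ep_{0}:=\min\left\{\frac12,\frac{1}{4(\gamma+2)(K+L)}\right\}.
\end{equation}
Since $E(0)+U(0)\leq K+L$, inequality (\ref{small}) is strict at $t=0$.
If it became an equality at a first time $S<T$, then (\ref{estE}) and
(\ref{estU}) would give, at that time,
\[
\frac{E}{b^{2}}+U\leq(K+L)(1+S)^{p-1}\leq K+L.
\]
By (\ref{ep0}), inequality (\ref{small}) would then be strict at $S$, a
contradiction. Thus (\ref{small}), and with it (\ref{estE}) through
(\ref{up}), hold on all of $[0,T)$.

If $T$ were finite, these estimates would bound $w$, $1/w$, $|Au|$ and
\[
\auq{u'}=(k+y^{2})w\leq(E/\ep+EU)w
\]
on $[0,T)$, contrary to Lemma~\ref{lem:loc}. So $T=+\infty$. This
proves existence and uniqueness in both theorems, and shows that
(\ref{estE}) through (\ref{up}) hold for all $t\geq0$.

\subsection{Decay in the coercive case}\label{sec:c}

From $w^{2}\leq|Au|^{2}|u|^{2}\leq|Au|^{2}w/\nu$ and (\ref{estP}) we
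have $\nu w\leq|Au|^{2}\leq Pw$. In particular $\nu w^{\gamma}\leq E$.
Therefore (\ref{c1}) follows from (\ref{estE}) and (\ref{low}), and
(\ref{c2}) follows from (\ref{c1}). Since $|u'|^{2}=Uw^{\gamma+1}$,
estimates (\ref{estU}) and (\ref{c1}) give (\ref{c3}). This proves
Theorem~\ref{thm:c}.\qed

\subsection{Decay in the noncoercive case}\label{sec:nc}

The two bounds in (\ref{n1}) are (\ref{low}) and (\ref{up}). Next we
have $|Au|^{2}\leq Ew^{1-\gamma}$. Estimating $E$ by (\ref{estE}), and
$w^{1-\gamma}$ by (\ref{low}) if $\gamma\geq1$ or by (\ref{up}) if
$\gamma<1$, we obtain (\ref{n2}). Since $|u'|^{2}=Uw^{\gamma+1}$,
estimates (\ref{estU}) and (\ref{up}) give (\ref{n3}). This proves
Theorem~\ref{thm:nc}.\qed

\appendix
\section{The local theory}

We prove Lemma~\ref{lem:loc} by the standard fixed point argument on
the coefficient. Let $c$ be a positive Lipschitz function on
$I=[t_{0},t_{0}+\tau]$, with $t_{0}\geq0$. If $\ep v''+bv'+cAv=f$, then
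differentiating $G^{2}:=\ep|v'|^{2}/c+\auq{v}$ and using $b\geq0$ gives
\begin{equation}\label{lin}
\sup_{I}G\leq\exp\left(\int_{I}\frac{|c'|}{2c}\right)
\left(G(t_{0})+\int_{I}\frac{|f|}{\sqrt{\ep c}}\right).
\end{equation}
When $f=0$, the spectral theorem reduces the linear equation to a
family of ordinary differential equations, each of which satisfies
(\ref{lin}). By dominated convergence, data in $D(A)\times D(A^{1/2})$
then produce a unique solution $v_{c}$ in the class (\ref{reg}), and
(\ref{lin}) holds for $A^{1/2}v_{c}$ as well.

Fix data at time $t_{0}$ with $N(t_{0})\leq R$, and let
$c_{0}:=\au{u(t_{0})}^{2\gamma}$. Let $X$ be the set of
$\Lambda$-Lipschitz functions on $I$ with $c(t_{0})=c_{0}$. It is
complete in the uniform norm $\|\cdot\|$. If
$2\Lambda\tau\leq R^{-2\gamma}$, every $c\in X$ satisfies
$c_{0}/2\leq c\leq2c_{0}$ and $\int_{I}|c'|/c\leq1$. Hence
$\au{v_{c}'}+|Av_{c}|\leq R_{1}$, where $R_{1}$ depends only on $R$,
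$\ep$, $\gamma$. If also $2RR_{1}\tau\leq1$, then $\au{v_{c}}$ stays in
$[1/(2R),2R]$, where $r\mapsto r^{2\gamma}$ has some Lipschitz constant
$\ell$. So, choosing first $\Lambda:=\ell R_{1}$ and then $\tau$, we
see that $\Phi(c):=\au{v_{c}}^{2\gamma}$ maps $X$ into itself.

Applying (\ref{lin}) to $v_{c_{1}}-v_{c_{2}}$, with $c=c_{1}$ and
$f=(c_{2}-c_{1})Av_{c_{2}}$, we find
\[
\|\Phi(c_{1})-\Phi(c_{2})\|\leq C\tau\|c_{1}-c_{2}\|,
\]
where $C$ depends only on $R$, $\ep$, $\gamma$. Thus $\Phi$ is a
contraction for some $\tau=\tau(R,\ep,\gamma)>0$, and its fixed point
yields a solution of (\ref{eq}) on $I$ with $A^{1/2}u\neq0$. The same
estimate, applied on a short interval to the coefficients of two
solutions with the same data at $t_{0}$, shows that they coincide
there.

Let $u$ be the maximal solution with $A^{1/2}u\neq0$, and let $[0,T)$
be its interval of existence. By local uniqueness and continuity, every
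other solution agrees with it. If $T$ were finite and $N\leq R$ on
$[0,T)$, restarting at a time $t_{0}>T-\tau$ would extend $u$ beyond
$T$.\qed

\end{document}
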